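\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\mdr}{M_{dR}}
\newcommand{\mb}{M_B}
\newcommand{\rh}{\mathrm{RH}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pgl}{PGL}

\title{Bi-algebraicity in the rank one Riemann--Hilbert correspondence via recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{introduction}

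Two commutative algebraic groups parametrize the flat line bundles on a connected, smooth, projective complex variety $A$. The de Rham space $\mdr(A)$ classifies algebraic line bundles with integrable connection. Its identity component is an extension of the abelian variety $\Pic^0(A)$ by the vector group $H^0(A,\Omega^1_A)$. The Betti space $\mb(A)=\Hom(\pi_1(A^\an),\C^\times)$ classifies rank one local systems, and its identity component is an algebraic torus. Taking monodromy defines the Riemann--Hilbert map
\[ \rh:\mdr(A)^\an\longrightarrow\mb(A)^\an, \]
an isomorphism of complex Lie groups which is in general transcendental. Simpson determined the subvarieties that are algebraic on both sides. Throughout, subvarieties are Zariski closed and are identified with their sets of points.

\begin{theorem}[{Simpson \cite[Theorem 3.1(c)]{simpson}}]\label{complex-theorem}
If $S'\subseteq\mdr(A)$ is an irreducible subvariety whose image $S=\rh(S')$ is an algebraic subvariety of $\mb(A)$, then $S$ is a translate of a subtorus.
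\end{theorem}

Oswal found a counterpart for Mumford curves. Let $\Gamma\subset\pgl_2(\C_p)$ be a Schottky group of rank $g$ with domain of discontinuity $\Omega_\Gamma$, and let $X$ be the projective curve with $X^\an=\Omega_\Gamma/\Gamma$. The Betti space is now the $g$-dimensional torus $\mb(X)=\Hom(\Gamma,\C_p^\times)$, while $\mdr(X)$ is again an extension of $\Pic^0(X)$ by $H^0(X,\Omega^1_X)$. A character of $\Gamma$ determines a flat line bundle $(\Omega_\Gamma\times\C_p)/\Gamma$, and this gives an injective rigid-analytic homomorphism $\rho:\mb(X)^\an\to\mdr(X)^\an$ (see \cite[\S1]{oswal}).

\begin{theorem}[{Oswal \cite[Theorem 1.2]{oswal}}]\label{p-adic-theorem}
Suppose that $X$ is a Mumford curve of genus $g\geq1$ over $\C_p$ and that $S'\subseteq\mdr(X)$ is a subvariety. If $S=\rho^{-1}(S')$ is an irreducible algebraic subvariety of $\mb(X)$, then $S$ is a translate of a subtorus.
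\end{theorem}

Oswal \cite{oswal} reproves Theorem~\ref{complex-theorem} using the o-minimality of $\R_{\an,\exp}$. His proof of Theorem~\ref{p-adic-theorem} uses the Lipshitz--Robinson theory of rigid subanalytic sets and a study of the rigid-analytic subgroups of a torus. More recently, Pila and Tsimerman \cite{pila-tsimerman} deduced Theorem~\ref{complex-theorem} from an Ax--Schanuel theorem for commutative algebraic groups, which goes back to Ax \cite{ax}. A related Ax--Lindemann theorem for totally degenerate abelian varieties was proved by Huynh, Sun and Xie \cite{hsx} by non-archimedean Nevanlinna theory.

This note derives both theorems from one elementary criterion for a subvariety of a torus to be a coset. We need neither tame geometry nor any transcendence theorem. The tools are the normalization of a curve, Krull's principal ideal theorem, and the fact that the multiples of an element of a compact group return to the identity. The complex case is treated in \S\ref{complex-proof}. The $p$-adic case, in \S\ref{p-adic-proof}, then takes a few more lines, given the classical period lattice of a Mumford curve. There we find that $S'$ may be any subset that is closed in the $p$-adic topology.

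\subsection*{Strategy of the proof}

We say that a sequence in an analytic manifold converges to $x$ \emph{exponentially fast} if, in local coordinates at $x$, its $n$-th term is at distance $O(\epsilon^n)$ from $x$ for some $0<\epsilon<1$. Analytic maps are locally Lipschitz, so they preserve this notion. For a subset $S$ of a torus $T$, consider the following property.
\begin{equation}\label{star}\tag{$*$}
\parbox{0.82\textwidth}{\itshape If $t\in T$, if $x_n\to x$ exponentially fast in $T$, and if $t^nx_n\in S$ for all large $n$, then $x\in S$.}
\end{equation}
For example, the line $z_1+z_2=1$ in $\Gm^2$ fails \eqref{star}. If $0<|q|<1$, it contains the points $(q,1)^n\cdot(1,1-q^n)$, but it does not contain $(1,1)$.

The same thing happens for every irreducible subvariety $S$ that is not a coset. If we translate $S$ to infinity along a suitable one-parameter subgroup, it has a limit $S_0$ of the same dimension, which is stable under that subgroup. Property \eqref{star} forces $S_0\subseteq S$. Then $S=S_0$, and we can split off a factor $\Gm$ and induct.

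It remains to check \eqref{star} on the de Rham side. Over $\C_p$, the images of the powers $t^n$ tend to the identity along a subsequence, so \eqref{star} follows by continuity. Over $\C$, they do so up to a linear drift in the direction of $H^0(A,\Omega^1_A)$. An algebraic equation is polynomial in that direction, so the drift cannot make up for an exponentially small error.

The ingredients have precedents. The limit $S_0$ is the initial degeneration familiar from tropical geometry \cite{maclagan-sturmfels}. Asymptotics at infinity are combined with density in compact tori in the work on algebraic flows of Ullmo--Yafaev \cite{ullmo-yafaev}, Peterzil--Starchenko \cite{peterzil-starchenko} and Dinh--Vu \cite{dinh-vu}. The $p$-adic recurrence is an easy case of a fact used in $p$-adic integration \cite{coleman,zarhin}. We follow \cite{oswal} in working with an abstract homomorphism from a torus to a vector extension, and in inducting on the stabilizer. What this note contributes is the criterion \eqref{star} and its use for both theorems. Our comparison of methods is with \cite{oswal} and \cite{pila-tsimerman}. We have not been able to consult the text of Simpson's original proof, and we claim no priority for the idea of examining $S$ at infinity.

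\section{An elementary proof of Simpson's result}\label{complex-proof}

We write tori multiplicatively and all other groups additively. Theorem~\ref{complex-theorem} is a special case of the following statement, which also contains \cite[Proposition 2.1]{oswal}.

\begin{proposition}\label{complex-prop}
Let $0\to V\to P\xrightarrow{\pi}B\to0$ be an exact sequence of commutative complex algebraic groups, with $V$ a vector group and $B$ an abelian variety. Let $T$ be a complex algebraic torus and $\rho:T\to P$ a continuous homomorphism. If $S'\subseteq P$ is a subvariety and $S=\rho^{-1}(S')$ is an irreducible subvariety of $T$, then $S$ is a translate of a subtorus.
\end{proposition}

To deduce Theorem~\ref{complex-theorem}, recall that a complex variety is irreducible if and only if it is irreducible as an analytic space. Hence $S=\rh(S')$ is irreducible. After a translation, $S$ and $S'$ contain the identity, so they lie in the identity components $T$ of $\mb(A)$ and $P$ of $\mdr(A)$. Now apply the Proposition with $\rho=\rh^{-1}$.

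The proof rests on two lemmas. The first will also serve in \S\ref{p-adic-proof}, so let $K$ be either $\C$ or $\C_p$. We use curve selection in the following form. If $Y'$ is a dense Zariski open subset of an irreducible quasi-projective $K$-variety $Y$, then every $y\in Y\setminus Y'$ is \emph{the end of an arc in $Y'$}. This means that there is an analytic germ $\gamma:(K,0)\to(Y,y)$ with $\gamma(z)\in Y'$ for $z\neq0$. To find one, take an irreducible curve through $y$ that meets $Y'$, and a local parameter on its normalization at a point above $y$.

\begin{lemma}\label{criterion}
An irreducible subvariety $S$ of a torus $T=\Gm^r$ over $K$ that satisfies \eqref{star} is a translate of a subtorus.
\end{lemma}

\begin{proof}
We induct on $d=\dim S$, the case $d=0$ being clear. Let $d>0$.

\emph{Step 1: the limit $S_0$.} Since $S$ is affine, it is not complete, so its Zariski closure in $(\mathbb{P}^1)^r$ has a point outside $T$. An arc in $S$ ending at that point can be written as $\lambda(z)u(z)$, where $u$ is analytic at $0$ with $u(0)\in T$, and
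\[ \lambda(z)=(z^{a_1},\dots,z^{a_r}),\qquad (a_1,\dots,a_r)\in\Z^r\setminus\{0\}. \]
Let $W$ be the Zariski closure in $\mathbb{A}^1\times T$ of
\[ W'=\{(c,x)\in\Gm\times T:\lambda(c)x\in S\}\cong\Gm\times S, \]
and write $W\setminus W'=\{0\}\times S_0$. We have $(z,u(z))\in W'$ for small $z\neq0$, so $u(0)\in S_0$. Thus $S_0$ is the non-empty zero locus of the non-zero function $c$ on the irreducible variety $W$ of dimension $d+1$. By Krull's theorem, $\dim S_0=d$. The maps $(c,x)\mapsto(b^{-1}c,\lambda(b)x)$, for $b\in\Gm$, preserve $W'$ and hence $W$. So $S_0$ is stable under the one-dimensional subtorus $H=\lambda(\Gm)$.

\emph{Step 2: $S_0\subseteq S$.} Let $x\in S_0$, and choose an arc $(c(z),\xi(z))$ in $W'$ ending at $(0,x)$. After rescaling $z$, we have $c(z)=z^me(z)$ with $m\geq1$ and $e(0)=1$. Fix $q\in K$ with $0<|q|<1$, and for large $n$ put
\[ t=\lambda(q^m),\qquad x_n=\lambda(e(q^n))\,\xi(q^n). \]
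Then $x_n\to x$ exponentially fast, and $t^nx_n=\lambda(c(q^n))\,\xi(q^n)\in S$. By \eqref{star}, $x\in S$.

\emph{Step 3: induction.} Since $S$ is irreducible of dimension $d$, we get $S=S_0$, so $S$ is stable under $H$. Choose a subtorus $T_1$ with $T=H\times T_1$. Then $S=H\times S_1$, where $S_1=S\cap T_1$ is irreducible of dimension $d-1$ and satisfies \eqref{star} in $T_1$. By induction $S_1$ is a translate of a subtorus, and therefore so is $S$.
\end{proof}

\begin{lemma}\label{complex-recurrence}
Let $P$ be as in Proposition~\ref{complex-prop}, let $S'\subseteq P$ be a subvariety, and let $y\in P$. If $x_n\to x$ exponentially fast in $P$ and $x_n+ny\in S'$ for all large $n$, then $x\in S'$.
\end{lemma}

\begin{proof}
Write $P=\Lie(P)/\Lambda$ with $\Lambda$ discrete. Since $B=\Lie(P)/(\Lambda+\Lie(V))$ is compact, we have $\Lie(P)=\R\Lambda+\Lie(V)$. Hence $y=k+v$, where $v\in V$ and $k$ lies in the compact group $\R\Lambda/\Lambda$. By the pigeonhole principle, $nk\to0$ along some sequence of integers $n\to+\infty$. Shifting this sequence, we see that each point of $x+\Z k$ is the limit of $x+nk$ along some sequence $n\to+\infty$.

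Suppose that $x\notin S'$. Let $U\subseteq P$ be the preimage of an affine open neighbourhood of $\pi(x)$. It is stable under $V$, and it is affine because $\pi$ is a $V$-torsor. Choose a regular function $f$ on $U$ that vanishes on $S'\cap U$ but not at $x$. The function $f(\xi+sv)$ is regular in $(\xi,s)\in U\times\mathbb{A}^1$, so it is a finite sum
\[ f(\xi+sv)=\sum_{i\geq0}f_i(\xi)\,s^i,\qquad f_i\in\mathcal{O}(U),\quad f_0=f. \]
As $f_0(x)\neq0$, there is a largest $j$ such that $f_j$ is non-zero at some point $x'$ of $(x+\Z k)\cap U$.

Let $n\to+\infty$ along a sequence for which $x+nk\to x'$. Then $\xi_n=x_n+nk$ also tends to $x'$, and both points lie in $U$ for large $n$. For $i>j$ we have $f_i(x+nk)=0$. Since $(a,b)\mapsto f_i(a+b)$ is Lipschitz near $(x',0)$, and $\xi_n=(x+nk)+(x_n-x)$, it follows that
\[ f_i(\xi_n)=O(\epsilon^n)\qquad(i>j) \]
for some $\epsilon<1$. But $\xi_n+nv=x_n+ny$ lies in $S'\cap U$, and so
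\[ 0=n^{-j}f(\xi_n+nv)=\sum_{i\geq0}n^{i-j}f_i(\xi_n)\longrightarrow f_j(x')\neq0. \]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{complex-prop}]
By Lemma~\ref{criterion}, it suffices to check \eqref{star}. Suppose that $x_n\to x$ exponentially fast and that $t^nx_n\in S$ for large $n$. A continuous homomorphism of Lie groups is real-analytic, so $\rho(x_n)\to\rho(x)$ exponentially fast. Also $\rho(x_n)+n\rho(t)\in S'$ for large $n$. Lemma~\ref{complex-recurrence} gives $\rho(x)\in S'$, that is, $x\in S$.
\end{proof}

\begin{remark}
Simpson also shows that the subtorus in Theorem~\ref{complex-theorem} is the image of $\mb(A')$ for a map from $A$ to an abelian variety $A'$. This follows quickly. After translating, $S$ is a subtorus and $S'$ is a connected algebraic subgroup of $P$. Then $B'=\pi(S')$ is an abelian subvariety of $B=\Pic^0(A)$, and $S'\cap V$ is a linear subspace. The fibres of $P\to B$ and of $S'\to B'$ are contractible, so $\pi\circ\rho$ identifies $\pi_1(S)\subseteq\pi_1(T)$ with $\pi_1(B')\subseteq\pi_1(B)$. Let $\Alb(A)\to A'$ be dual to the inclusion $B'\subseteq B$. Pullback along $A\to\Alb(A)\to A'$ is a homomorphism of tori $\mb(A')\to T$ that covers this inclusion. It therefore maps $\pi_1(\mb(A'))$ onto $\pi_1(S)$, and so its image is $S$.
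\end{remark}

\section{The \emph{p}-adic analogue for Mumford curves}\label{p-adic-proof}

Let $T=\Gm^g$ over $\C_p$, and let $\val:T\to\Q^g$ be the coordinatewise valuation. Let $0\to V\to P\xrightarrow{\pi}B\to0$ be an exact sequence of commutative algebraic groups over $\C_p$, with $V$ a vector group and $B$ an abelian variety. All sets of $\C_p$-points carry the $p$-adic topology. Recurrence is simpler here than over $\C$, because the multiples of a vector in $V$ also return to zero.

\begin{lemma}\label{p-adic-recurrence}
Let $\rho:T\to P$ be a continuous homomorphism such that $\val(\rho^{-1}(V))$ spans $\Q^g$ over $\Q$. For every $t\in T$ there is an integer $N\geq1$ such that $Np^i\rho(t)\to0$ as $i\to\infty$.
\end{lemma}

\begin{proof}
By hypothesis, $t^N=\ell u$ for some $N\geq1$, where $\rho(\ell)\in V$ and $\val(u)=0$. The residue field of $\C_p$ is $\overline{\mathbb{F}}_p$. So after raising this equation to a suitable power, we may assume that each coordinate $a$ of $u$ satisfies $|a-1|<1$. For such $a$ we have $|a^p-1|\leq|a-1|\max(|p|,|a-1|)$, and hence $u^{p^i}\to1$. Also $p^i\rho(\ell)\to0$ in the $\C_p$-vector space $V$. Therefore $Np^i\rho(t)=p^i\rho(\ell)+\rho(u^{p^i})\to0$.
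\end{proof}

\begin{proposition}\label{p-adic-prop}
Let $\rho$ be as in Lemma~\ref{p-adic-recurrence}, and let $S'\subseteq P$ be closed in the $p$-adic topology. If $S=\rho^{-1}(S')$ is an irreducible subvariety of $T$, then $S$ is a translate of a subtorus.
\end{proposition}

To deduce Theorem~\ref{p-adic-theorem}, take $T=\mb(X)$, $P=\mdr(X)$ and $B=\Pic^0(X)$. The rigid-analytic map $\rho$ is continuous, and subvarieties of $P$ are closed. The spanning hypothesis comes from the period lattice of Manin and Drinfeld (\cite{manin-drinfeld}; see also \cite[Chapter VI]{gerritzen-vanderput}). They construct nowhere vanishing analytic functions $\theta_1,\dots,\theta_g$ on $\Omega_\Gamma$ and characters $\ell_1,\dots,\ell_g\in T$ such that $\theta_j(\gamma z)=\ell_j(\gamma)\theta_j(z)$ for $\gamma\in\Gamma$, and such that $\val(\ell_1),\dots,\val(\ell_g)$ are linearly independent. The function $\theta_j$ trivializes the line bundle attached to $\ell_j$, so $\rho(\ell_j)\in V$, as required.

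\begin{proof}[Proof of Proposition~\ref{p-adic-prop}]
Suppose that $x_n\to x$ in $T$ and that $t^nx_n\in S$ for large $n$. Take $N$ as in Lemma~\ref{p-adic-recurrence}. Along the sequence $n=Np^i$, the points $\rho(x_n)+n\rho(t)$ of $S'$ converge to $\rho(x)$. Since $S'$ is closed, $x\in S$. Thus $S$ satisfies \eqref{star}, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{remark}
The spanning hypothesis can be dropped if one quotes Coleman's theorem that the quotient of $B(\C_p)$ by any open subgroup is a torsion group (\cite{coleman}; see \cite[\S1]{zarhin}). Indeed, the logarithm identifies some open subgroup $P_0$ of $P(\C_p)$ with a ball in $\Lie(P)$, and $\pi(P_0)$ is open because $\pi$ is smooth. So every $y\in P$ has a positive multiple $Ny$ in $P_0+V$, and then $Np^iy\to0$. Hence Proposition~\ref{p-adic-prop} holds for every continuous homomorphism $\rho:T\to P$. In this form it contains \cite[Proposition 3.5]{oswal}.
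\end{remark}

\end{document}
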